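\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tn}{\mathfrak t_n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Condensation in non-generic random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple triangulations of the sphere with $n+2$ vertices, weighted by $\prod_v\deg(v)^{-\beta}$ and by the partition function of $D$ free scalar fields. Physicists have long predicted a crumpled phase for this model, with two singular vertices; non-generic Galton--Watson trees serve as its solvable analogue. We prove the prediction for every real $D$ and all large $\beta$. Exactly two vertices have degree of order $n$. They are adjacent, and their degrees have Gaussian fluctuations. The third largest degree has order $n^{1/(\beta+D/2-4)}$, the diameter is logarithmic, and the string susceptibility exponent is $3-2\beta-D/2$. We also show that this phase cannot occur when $\beta+D/2\le5$, so that there is a phase transition for every $D$.

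\medskip
\noindent\emph{Keywords.} Condensation, Random triangulations, Phase transition.

\noindent\emph{AMS subject classifications.} Primary 60C05, 82B41; secondary 05C80, 60K05.
\end{abstract}

\section*{Introduction}

A subcritical Galton--Watson tree with a power-law offspring distribution, conditioned to have $n$ vertices, contains a single vertex whose degree is of order $n$. This was proved by Jonsson \& Stef\'ansson \cite{JS11} and refined by Janson \cite{Jan12}. Kortchemski \cite{Kor15} then described the global shape of these \emph{non-generic} trees: the subtrees attached to the large vertex are asymptotically independent, the height is logarithmic, and there is no Gromov--Hausdorff scaling limit. See Stufler \cite{Stu20} for sharper results. All these works use the fact that the degrees are, up to a cyclic shift, independent random variables conditioned on their sum.

\paragraph{Random surfaces.} In physics, non-generic trees are a simplified model for the collapse of random triangulated manifolds \cite{BBPT97,Bur97}. In two dimensions the model of real interest is the discretized bosonic string of Ambj{\o}rn, Durhuus \& Fr\"ohlich \cite{ADF85}, David \cite{Dav85} and Kazakov, Kostov \& Migdal \cite{KKM85}. A triangulation of the sphere is mapped into $\mathbb R^D$ with a Gaussian weight on each edge, and each vertex receives a power of its degree. Starting with Boulatov, Kazakov, Kostov \& Migdal \cite{BKKM86} and with \cite{ADFO86,DJKP87}, its phase diagram was explored by heuristic arguments, series expansions and simulations. Besides a Liouville phase and a branched polymer phase, one finds a \emph{crumpled} phase. Bialas, Burda, Petersson \& Tabaczek \cite{BBPT97} describe a typical crumpled surface as a ``two-layer pancake'', made of two discs each centered at a vertex of macroscopic degree. They explain it by treating the degrees as independent, as in a tree.

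To our knowledge, the existence of this phase has not been proved. Condensation is known for maps weighted by their face degrees \cite{JS15} or by their blocks \cite{FS24,Stu26}, but these models reduce exactly to Galton--Watson trees. No such reduction is known when the faces are triangles and the vertices are weighted; see \cite{KSW96} for a matrix model approach to such doubly constrained maps. The purpose of this paper is to establish the crumpled phase in the surface model itself.

\paragraph{Notation and assumptions.} A \emph{triangulation} is a planar map with at least four vertices, without loops or multiple edges, whose faces are all triangles. It is rooted at an oriented edge. Let $\T_n$ be the set of triangulations with $n+2$ vertices, hence $3n$ edges, and let $\tau(T)$ be the number of spanning trees of $T$. For $\beta,D\in\mathbb R$, set
$$w(T)=\tau(T)^{-D/2}\prod_{v}\Big(\frac{\deg v}{4}\Big)^{-\beta},\qquad Z_n=\sum_{T\in\T_n}w(T),$$
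and let $\tn$ have law $w/Z_n$ on $\T_n$. The factor $4$ is only a normalization. When $D$ is a positive integer, $\tau^{-D/2}$ is the result of integrating over the Gaussian embeddings. When $\beta=D=0$, the triangulation is uniform. Its maximal degree is then logarithmic \cite{GW00}, and after rescaling by $n^{-1/4}$ it converges to a multiple of the Brownian sphere \cite{ABA17}.

We say that Assumption $(H)$ holds if
$$\beta\ge C_0(1+|D|),$$
where $C_0$ is a large absolute constant, fixed in Section \ref{sec:sum}. We write
$$\alpha=2\beta+D/2,\qquad \theta=\beta+D/2-4 .$$
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\paragraph{Condensation.} Let $N_n$ and $S_n$ be the two vertices of $\tn$ of largest degree, listed in uniformly random order, with ties broken at random. Let $\Delta_n$ be the third largest degree.

\begin{thmintro}\label{thm:cond}
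Assume $(H)$. There are constants $\gamma\in(0,1)$ and $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] The vector $n^{-1/2}(\deg N_n-\gamma n,\ \deg S_n-\gamma n)$ converges in distribution to a centered non-degenerate Gaussian vector.
\item[(ii)] With high probability, $N_n$ and $S_n$ are adjacent and have at least $cn$ common neighbors.
\item[(iii)] The sequence $n^{-1/\theta}\Delta_n$ is tight in $(0,\infty)$.
\end{enumerate}
\end{thmintro}

This confirms the pancake picture. It also shows where the approximation by independent degrees fails. That approximation uses the vertex weight $k^{-\beta-D/2}$, and would give $1/(\beta+D/2-1)$ as the exponent in (iii). The true exponent is larger because a third vertex can share its neighbors with $N_n$ and $S_n$ in four different places, one on each side of each of the two edges joining it to them.

\paragraph{The partition function.}

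\begin{thmintro}\label{thm:Z}
Assume $(H)$. There are constants $c,\rho\in(0,\infty)$ such that
$$Z_n\sim c\,n^{1-2\beta-D/2}\rho^{-n}\qquad\text{as } n\to\infty.$$
\end{thmintro}

The string susceptibility exponent is defined by $Z_n\approx n^{\gamma_{\rm str}-2}\rho^{-n}$. Thus $\gamma_{\rm str}=3-2\beta-D/2$, whereas uniform triangulations have $\gamma_{\rm str}=-1/2$.

\paragraph{Distances.} We equip the vertex set of $\tn$ with the graph distance.

\begin{thmintro}\label{thm:dist}
Assume $(H)$. There are constants $c,C>0$ such that, with high probability, the diameter of $\tn$ lies between $c\ln n$ and $5\ln n$, and the average distance between two vertices is at most $C$. Moreover, for any sequence $a_n>0$, every subsequential limit in distribution of $a_n^{-1}\cdot\tn$ for the Gromov--Hausdorff topology is a single point.
\end{thmintro}

When $D$ is a positive integer, the mean square Euclidean distance between two vertices of the embedded surface is proportional to their effective resistance, which is at most their graph distance. The radius of gyration is therefore bounded with high probability. In the language of physics, the Hausdorff dimension is infinite.

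\paragraph{A phase transition.} The last result does not assume that any parameter is large.

\begin{thmintro}\label{thm:no}
Let $\beta,D\in\mathbb R$ satisfy $\beta+D/2\le5$. For every $\eta>0$, the probability that two vertices of $\tn$ have at least $\eta n$ common neighbors decays exponentially in $n$.
\end{thmintro}

Thus, for each $D$, the largest density of common neighbors of two vertices vanishes for $\beta\le5-D/2$ and is positive for $\beta\ge C_0(1+|D|)$. We do not locate the transition within this interval, and we make no attempt to optimize $C_0$.

\bigskip

The first three theorems come from a structure result, Proposition \ref{prop:structure}: in total variation, $\tn$ is close to a sequence of independent pieces strung between two poles. This way of describing a condensate follows Armend\'ariz \& Loulakis \cite{AL11} and Kortchemski \cite{Kor15}. Here the independence has to be constructed. The difficulty is that pancakes of all sizes can be nested inside each other, can share poles, and cost only a polynomial factor each. We collapse them to obtain a \emph{skeleton}, show by a deterministic inequality that skeletons are exponentially costly, and deduce that the nesting is subcritical. The truncation used in this step is in the spirit of Pirogov--Sinai theory \cite{Zah84}. We also borrow the regenerative construction of \cite{Lal86,CFF02} and Kesten's pattern argument \cite{Kes63}.

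Section \ref{sec:comb} contains the combinatorics, Section \ref{sec:limit} the proofs of the theorems, and Section \ref{sec:ext} some questions left open.

\section{Triangulations}\label{sec:comb}

In this section $\beta$ and $D$ are arbitrary. Throughout, $c$ and $C$ denote positive constants that may depend on $\beta$ and $D$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Basic definitions}

A \emph{disc} is a planar map without loops or multiple edges, with a distinguished outer face bounded by a cycle, all other faces being triangles. The vertices not on that cycle are \emph{inner}. In a triangulation, every vertex is inner. A vertex is \emph{plain} if it is inner and has degree $4$. A plain vertex with neighbors $a,a',b,b'$ in cyclic order is called a \emph{rung} of the pair $\{a,b\}$, and also of the pair $\{a',b'\}$.

For a finite connected graph and a proper subset $I$ of its vertices, let $\Lambda_I$ be the principal submatrix of the Laplacian indexed by $I$, with $\det\Lambda_\emptyset=1$. Then $\det\Lambda_I$ counts the spanning trees of the graph in which the complement of $I$ is identified to a point. Let $\cC(u,B)$ be the effective conductance between a vertex $u$ and a set $B$. We use the following standard facts; see \cite[Chapters 2 and 4]{LP16}.
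\begin{enumerate}
\item[(E1)] For $u\in I$, we have $\det\Lambda_I=\det\Lambda_{I\setminus\{u\}}\cdot\cC(u,I^c)$.
\item[(E2)] $\cC(u,B)$ equals $\deg u$ times the probability that simple random walk from $u$ hits $B$ before returning to $u$. It is at least $1$ if $u$ has a neighbor in $B$, and at least $j/2$ if there are $j$ edge-disjoint paths of length two from $u$ to $B$. Adding an edge increases it by an amount in $[0,1]$.
\item[(E3)] Contracting an edge incident to $u$ multiplies the number of spanning trees by a factor in $[1/\deg u,1]$. Adding an edge between vertices at distance $d$ multiplies it by a factor in $[1,1+d]$.
\end{enumerate}
In particular $1\le\det\Lambda_I\le\prod_{u\in I}\deg u$.

\subsection{Coding triangulations by words}

\begin{defn}
A \emph{chain} is a disc with labeled boundary $N,v,S,v'$, in counterclockwise order, in which the \emph{poles} $N,S$ are not adjacent and the \emph{ends} $v,v'$ have degree $3$. A \emph{lune} is a chain in which $\{N,S\}$ has no rung. The set of lunes is denoted by $\cL$. The \emph{bare} lune consists of two triangles sharing the edge $vv'$. A \emph{left cap} is a disc with boundary $N,S,v'$ in which the end $v'$ has degree $3$ and $\{N,S\}$ has no rung. A \emph{right cap} is the mirror image of a left cap.
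\end{defn}

A \emph{word} is a sequence of lunes, possibly preceded by a left cap and possibly followed by a right cap. We glue consecutive letters along the paths $Nv'S$ and $NvS$, so that each junction becomes a rung of $\{N,S\}$. A word with both caps is \emph{complete}, and we then also glue its two edges $NS$. Cutting along the paths $NyS$, for all rungs $y$ of $\{N,S\}$, undoes the gluing. This gives three correspondences.
\begin{itemize}
\item Chains are the same as words without caps. The \emph{length} of a chain is its number of letters.
\item Complete words are the same as triangulations whose root edge $(N,S)$ is such that $\{N,S\}$ has a rung.
\item Gluing together the two sides of a chain of length at least $3$ gives a triangulation, its \emph{closure}, which we root at the edge from $N$ to the new rung. This operation is injective. Up to rerooting, it produces every triangulation in which some non-adjacent pair has at least three rungs.
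\end{itemize}

The \emph{size} $|L|$ of a lune or right cap is one more than its number of inner vertices. The size of a left cap is its number of inner vertices. Sizes add along a word, so complete words and closures of size $n$ belong to $\T_n$.

For a word $Q$, let $I(Q)$ be the set of its vertices other than the poles and the unglued ends. For $x>0$, set
$$W(Q)=(\det\Lambda_{I(Q)})^{-D/2}\prod_{u\in I(Q)}\Big(\frac{\deg u}4\Big)^{-\beta},\qquad W_x(Q)=W(Q)\,x^{|Q|}.$$
The bare lune has $W=1$. Applying (E1) to a junction gives $W(QQ')=W(Q)W(Q')\kappa^{-D/2}$, where $\kappa\in[2,4]$ is a conductance. Hence, with $q=2^{|D|}$,
\begin{equation}\label{eq:quasi}
q^{-1}W(Q)W(Q')\le W(QQ')\le q\,W(Q)W(Q').
\end{equation}
For a triangulation with poles $N,S$, put $\Phi=(\deg N\deg S/16)^{-\beta}\,\cC(N,S)^{-D/2}$. By (E1) again,
\begin{equation}\label{eq:wW}
\begin{aligned}
w(T)&=\Phi\,W(Q)&&\text{if $T$ is the complete word $Q$,}\\
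w(T)&\asymp\Phi\,W(Q)&&\text{if $T$ is the closure of $Q$.}
\end{aligned}
\end{equation}

Given a nonempty set $\cA\subset\cL$, a number $x>0$ and a function $f\ge0$, write
$$\av f=\sum_{L\in\cA}W_x(L)f(L),\qquad b_k(\cA,x)=\sum_{Q\in\cA^k}W_x(Q).$$
If $b_1<\infty$, then \eqref{eq:quasi} and Fekete's lemma show that $\lambda(\cA,x)=\lim b_k^{1/k}$ exists, and that for $1\le i\le k$,
\begin{equation}\label{eq:fekete}
q^{-1}\lambda^k\le b_k\le q\lambda^k,\qquad
\sum_{L_1\cdots L_k\in\cA^k}W_x(L_1\cdots L_k)f(L_i)\le q^4\lambda^{k-1}\av f .
\end{equation}
If all lunes of $\cA$ have size at most $m$, then $y/x\le\lambda(\cA,y)/\lambda(\cA,x)\le(y/x)^m$ for $y>x$. So for finite $\cA$, the function $\lambda(\cA,\cdot)$ is an increasing bijection of $(0,\infty)$.

Let $L_*$ be the lune of size $4$ obtained from three bare lunes, with junctions $y_1,y_2$, by inserting a vertex $z$ of degree $3$ in the face $Ny_1y_2$.

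\begin{lem}\label{lem:embed}
\begin{enumerate}
\item[(i)] There is an injection $T\mapsto L(T)$ from $\T_n$ to lunes of size $n+3$ such that $W(L(T))\asymp w(T)$. If no pair has more than $R$ rungs in $T$, then no pair has more than $R+3$ rungs in $L(T)$.
\item[(ii)] Left caps, and likewise right caps, inject into chains of length at most $2$, in such a way that the size changes by at most $1$ and $W$ changes by a bounded factor.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), glue $T$ along its root face into the face $y_1y_2z$ of $L_*$. The result is a lune whose inner vertices are the vertices of $T$. Only three of them get new neighbors, through seven edges to the boundary, so (E3) gives the estimate. For (ii), subdivide the edge $NS$ and join the new vertex to the third vertex $y$ of the triangle on $NS$. This gives a chain in which only $y$ can be a rung of $\{N,S\}$, and (E3) applies again.
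\end{proof}

\subsection{An inequality for the product of the degrees}

In a bipyramid, all vertices but two have degree $4$. The next result shows that vertices of degree $3$ cannot be used to make the product of the degrees exponentially smaller.

\begin{prop}\label{prop:energy}
If a triangulation $T$ has $m$ vertices of degree different from $4$, then
$$\sum_v\ln\frac{\deg v}4\ge\frac m{500}-4 .$$
If a lune has $m$ inner vertices of degree different from $4$, then the same sum over its inner vertices is at least $m/500$.
\end{prop}

\begin{proof}
Let $n_3$ be the number of vertices of degree $3$, and let $\Sigma$ be the sum restricted to the other vertices. We show that
\begin{equation}\label{eq:Sigma}
\Sigma\ge0.3\,n_3-3.2 .
\end{equation}
Since also $\Sigma\ge(m-n_3)\ln(5/4)$, and $\ln(4/3)<0.288$, the first assertion then follows by writing $\Sigma=\frac{29}{30}\Sigma+\frac1{30}\Sigma$.

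Delete vertices of degree $3$ one at a time until we reach a triangulation $T_0$ that is the tetrahedron or has minimal degree at least $4$. Call a face $f$ of $T_0$ \emph{filled} if it contains deleted vertices. These vertices form a rooted tree. The root splits $f$ into three triangles, and the children of a vertex are the vertices that split its three triangles. The leaves are the vertices in $f$ that have degree $3$ in $T$. Let $\ell_f$ be their number.

Let $i_u$ be the number of children of $u$, and let $i'_u=\max(i_u-1,0)$, so that $\sum_ui'_u=\ell_f-1$. Each corner of the triangle split by $u$ is adjacent to $u$ and to at least $i'_u$ of its children. Therefore $\deg u\ge3+i_u+j_u$, where $j_u\le2i_u$ is the sum of $i'$ over the children of $u$. Likewise, each corner of $f$ has at least $a_f=1+i'_{\rm root}\in\{1,2,3\}$ neighbors inside $f$. Now
$$\ln\frac{3+i+j}4\ge0.2(i-1)+0.1j\qquad(i=1,2,3,\quad 0\le j\le2i),$$
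as one checks at $j=0$ and $j=2i$, which suffices by concavity. Summing, the vertices in $f$ contribute to $\Sigma$ at least
\begin{equation}\label{eq:face}
0.2(\ell_f-1)+0.1(\ell_f-a_f)=0.3\,\ell_f-(0.2+0.1a_f).
\end{equation}
If $T_0$ is the tetrahedron, this gives $\Sigma\ge0.3(n_3-4)-2$, which is \eqref{eq:Sigma}.

Otherwise, orient the edges of $T_0$ so that all out-degrees are at most $3$. This is possible in any simple planar graph by Hall's theorem, since $j$ vertices span at most $3j$ edges. In each face, at least two corners are tails of edges of that face. Charge $0.1+0.05a_f$ to two such corners of each filled face $f$. A vertex of degree $d\ge4$ in $T_0$ is charged by $j\le\min(d,6)$ faces. If $a\in[j,3j]$ is the sum of their $a_f$, its degree in $T$ is at least $d+a$, and
$$\ln\frac{d+a}4\ge0.1j+0.05a .$$
Indeed, we may take $d=\max(4,j)$. Concavity then reduces the claim to $\ln(j/2)\ge0.15j$ and $\ln j\ge0.25j$ for $j=4,5,6$, which hold. So the vertices of $T_0$ cover the negative terms in \eqref{eq:face}, and $\Sigma\ge0.3\,n_3$.

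For a lune, apply the first assertion to the closure of $k$ copies of it. The junctions contribute $0$ and the poles contribute $O(\ln k)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Skeletons}

A \emph{slot} of a lune $K$ is an edge whose endpoints are plain, and such that the third vertices of the two adjacent faces are not plain. These two vertices are the \emph{poles} of the slot, and the two faces form a bare lune. A face has at most one slot on its boundary. A plain vertex belongs to at most two slots, so $K$ has no more slots than inner vertices. A pole of a slot is never an end of $K$, and the two poles are not $N$ and $S$. Deleting all slots leaves $K$ connected.

To \emph{fill} a slot $e$ is to replace its bare lune by a chain $Q_e$, using some fixed convention for naming the two poles. The length of $Q_e$ is denoted by $k_e$. Filling does not decrease any degree, and it preserves the degrees of plain vertices.

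\begin{prop}\label{prop:skeleton}
Every non-bare lune $L$ can be obtained by filling the slots of a lune $K$, with $s\ge1$ inner vertices, in such a way that:
\begin{enumerate}
\item[(i)] no pair has more than four rungs in $K$;
\item[(ii)] among the slots with given poles, at most two have $k_e\ge2$;
\item[(iii)] $\prod_u(\deg_Ku/4)\ge\ee^{c_0s}$, where the product is over the inner vertices of $K$ and $c_0>0$ is an absolute constant.
\end{enumerate}
\end{prop}

\begin{proof}
One representation is $K=L$, with every $Q_e$ bare. Choose a representation that minimizes the number of vertices of $K$ and, subject to this, the number of slots with $k_e\ge2$.

Suppose that $\{a,b\}$ has $r\ge4$ rungs in a disc. Then $a$ and $b$ are not plain, since otherwise the triangles around these rungs would form an octahedron and leave no room for the outer face. The paths from $a$ to $b$ through the rungs cut the sphere into $r$ sectors. One sector contains the outer face, and at most one contains an edge $ab$. The remaining sectors are lunes with poles $a,b$, and they form at most two runs of consecutive sectors.

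In $K$, replace $j$ consecutive lunes of such a run by $j'$ bare lunes, where $1\le j'\le j$ and at least four rungs remain. The result $K'$ is a lune. Indeed, no multiple edge appears, and every vertex other than $a,b$ that acquires a new neighbor is a rung of $\{a,b\}$ adjacent to another one, hence not a rung of $\{N,S\}$. The surviving vertices are plain in $K'$ exactly when they are plain in $K$. The four edges bounding the replaced region are not slots. So the slots of $K'$ are the slots of $K$ outside the region, together with $j'$ new ones. The part of $L$ bounded by these four edges is a chain of length at least $j$. We recover $L$ from $K'$ by putting one of its letters in each of the first $j'-1$ new slots, and the rest in the last one.

If $r\ge5$, some run has two lunes, and taking $j=2$, $j'=1$ contradicts minimality. This proves (i). If three slots with poles $a,b$ have $k_e\ge2$, then each of them is a sector, so $r\ge4$ and two of them lie in the same run. Apply the replacement to these two and the lunes between them, with $j'=j$. This again contradicts minimality, and proves (ii).

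For (iii), let $m$ be the number of inner vertices of $K$ that are not plain. Since $K$ is not bare, the end $v$ has an inner neighbor. If this neighbor had degree $3$, the poles would be adjacent, and if it had degree $4$, it would be a rung of $\{N,S\}$. So $m\ge1$. Let $X$ be the set of the $m+4$ non-plain vertices.

Assign each plain vertex that is a rung of a pair in $X$ to one such pair. The pairs used form a simple planar graph on $X$, so by (i) there are at most $12|X|$ such vertices. Every other plain vertex has two consecutive plain neighbors, and so lies on a face with three plain corners. The seven faces meeting these corners form an octahedron with one face removed. The three vertices on its boundary belong to $X$, for otherwise the octahedron would be complete. This boundary is thus a face of the plane graph induced by $X$, which has at most $2|X|$ faces. Altogether $s\le m+18(m+4)\le91m$, and Proposition \ref{prop:energy} gives (iii).
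\end{proof}

We fix one such representation for each non-bare lune $L$. We call $K$ the \emph{skeleton} of $L$, and the letters of the chains $Q_e$ its \emph{children}. Rooted planar maps with $m$ edges number at most $2\cdot12^m$ \cite{Tut63}, so there are at most $A^s$ skeletons with $s$ inner vertices, where $A$ is an absolute constant.

\section{Limit theorems for non-generic triangulations}\label{sec:limit}

\subsection{Summing over lunes}\label{sec:sum}

Fix an absolute constant $\delta\in(0,1)$ with $c_0(1-\delta)\ge\delta(1+\ln4)$, and set
$$p=2+|D|,\qquad\varepsilon=4q^2\ee^{-\delta\beta},\qquad\zeta=4^{p+1}Aq\,\varepsilon .$$
We choose $C_0$ so that $(H)$ implies
$$\delta\beta\ge|D|/2+24(p+2),\qquad\zeta\le\frac1{16q^3},\qquad\theta>2 .$$
Assumption $(H)$ is in force from now on, except in Lemma \ref{lem:lower} and Section \ref{sec:no}.

Suppose that $L$ is obtained by filling the slots of $K$, and list the inner vertices of $K$ as $u_1,\dots,u_s$. Let $c_j$ be the conductance in $L$ between $u_j$ and the union of the boundary with $\{u_1,\dots,u_{j-1}\}$. By (E1), for any $\beta$ and $D$,
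\begin{equation}\label{eq:exact}
W(L)=\prod_{j=1}^s\Big(\frac{\deg_Lu_j}4\Big)^{-\beta}c_j^{-D/2}\ \prod_eW(Q_e).
\end{equation}

\begin{lem}\label{lem:weight}
Let $x\le2q$, and let $L$ be a non-bare lune whose skeleton has $s$ inner vertices. Then
\begin{equation}\label{eq:basic}
W_x(L)\le\varepsilon^s\prod_ek_e^{-p-2}\,W_x(Q_e).
\end{equation}
Next, let $a$ be an inner vertex of the skeleton, of degree $d$ in $L$. Let $E_a$ be the set of slots with poles $\{a,N\}$ or $\{a,S\}$, and let $k$ be the largest $k_e$ for $e\in E_a$, with $k=1$ if $E_a$ is empty. Then
\begin{equation}\label{eq:refined}
W_x(L)\le(4s)^\beta\varepsilon^s\,d^{-\theta-4}\Big(\frac{3d}k\Big)^p\prod_{e\notin E_a}k_e^{-p-2}\ \prod_eW_x(Q_e).
\end{equation}
\end{lem}

\begin{proof}
The pairs of poles of slots form a simple planar graph. Orient it with out-degrees at most $3$. We give each slot an \emph{owner}, which is one of its poles and is an inner vertex. If $N$ or $S$ is a pole, the owner is the other pole. Otherwise, if we are proving \eqref{eq:refined} and $a$ is a pole, the owner is again the other pole. In the remaining cases, the owner is the tail. A pair is the pair of poles of at most four slots, so each vertex owns at most $4(3+2+1)=24$ slots. The owner of $e$ has degree at least $k_e$ in $L$.

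To prove \eqref{eq:basic}, let $G=\prod_j\deg_Lu_j$, so that $G\ge\prod_ek_e^{1/24}$. By Proposition \ref{prop:skeleton}(iii), $4^{-s}G\ge\ee^{c_0s}$. Hence
$$4^{-s}G\ge(\ee^{c_0s})^{1-\delta}(4^{-s}G)^\delta\ge(\ee^sG)^\delta .$$
Order the $u_j$ so that each is joined to the boundary or to an earlier one by an edge that is not a slot. Then $1\le c_j\le\deg_Lu_j$. The first product in \eqref{eq:exact} is therefore at most
$$\ee^{-\delta\beta s}G^{-\delta\beta+|D|/2}\le\ee^{-\delta\beta s}\prod_ek_e^{-p-2}.$$
Finally $1\le|L|-\sum_e|Q_e|\le2s$, so the remaining power of $x$ is at most $(4q^2)^s$.

For \eqref{eq:refined}, move $a$ to the end of the order and omit it from $G$. The other conductances are still at least $1/2$, so $c_j^{-D/2}\le(\deg_Lu_j)^{|D|/2}$ still holds for them. Since $\deg_Ka\le s+3\le4s$, the lower bound $\ee^{c_0s}$ loses a factor of at most $s$. The vertex $a$ owns only the slots in $E_a$. Its own conductance satisfies $k/3\le\max(1,(k-1)/2)\le c_s\le d$ by (E2). Its factor in \eqref{eq:exact} is thus at most $4^\beta d^{-\beta-D/2}(3d/k)^p$.
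\end{proof}

For a non-bare lune $L$ and a function $f\ge0$ on $\cL$, put
$$\chi(L)=4^{ps},\qquad\Gamma f(L)=4^{ps}\sum_ek_e^{p-1}\sum_{L'\text{ letter of }Q_e}f(L').$$
Both functions vanish on the bare lune. Let $h(L)$ be the largest distance from a vertex of $L$ to $\{N,S\}$. We have $|L|\le s+1+\sum_e|Q_e|$, and $h(L)$ is at most $s+1$ plus the largest value of $h$ among the children. By convexity, each of the functions $f(L)=|L|^p$ and $f(L)=\ee^{h(L)}$ therefore satisfies
\begin{equation}\label{eq:rec}
f(L)\le\chi(L)+\Gamma f(L)\qquad\text{for non-bare }L.
\end{equation}

For $1\le R\le\infty$, call $\cA\subset\cL$ \emph{$R$-closed} if it contains the bare lune and, for each non-bare $L\in\cA$, all children of $L$ belong to $\cA$ and all $k_e$ are at most $R$.

\begin{lem}\label{lem:contract}
Suppose that $\cA$ is $R$-closed and that $\lambda(\cA,x)^k\le2$ for all integers $1\le k\le R$. Then $\av\chi\le1/(2q)$, and $\av{\Gamma f}\le\av f/2$ for all $f\ge0$. If $\cA$ is finite, then $\av{|L|^p}\le12q$ and $\av{\ee^h}\le12q$.
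\end{lem}

\begin{proof}
By \eqref{eq:fekete}, $b_k\le2q$ for $k\le R$. In particular $x\le b_1\le2q$, and $\sum_{k\le R}k^{-2}b_k\le4q$. Sum \eqref{eq:basic} over all skeletons and chains, using both parts of \eqref{eq:fekete}. This gives
$$\av\chi\le\sum_{s\ge1}\zeta^s\le\frac1{2q},\qquad\av{\Gamma f}\le q^3\av f\sum_{s\ge1}s\zeta^s\le\frac{\av f}2 .$$
For the two functions in \eqref{eq:rec} we get $\av f\le\ee x+1/2+\av f/2$. When $\cA$ is finite, so is $\av f$, and the last assertion follows.
\end{proof}

\begin{prop}\label{prop:rho}
There is $\rho>0$ such that:
\begin{enumerate}
\item[(i)] $\lambda(\cL,\rho)=1$ and $\sum_{L\in\cL}W_\rho(L)\big(|L|^p+\ee^{h(L)}\big)<\infty$;
\item[(ii)] for all $n,R\ge1$, the sum of $W_\rho(L)$ over the lunes of size $n$ in which no pair has more than $R$ rungs is at most $C\ee^{-cn/R}$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\cA_m$ of lunes of size at most $m$ is finite and $\infty$-closed. Define $\rho_m$ by $\lambda(\cA_m,\rho_m)=1$. This sequence is non-increasing. By Lemma \ref{lem:contract}, $1/q\le b_1(\cA_m,\rho_m)\le\rho_m+1/(2q)$, so its limit $\rho$ is positive. The moment bounds in (i), and the bound $b_k(\cL,\rho)\le q$, follow by monotone convergence. For $m\ge j$, \eqref{eq:fekete} and Markov's inequality give
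$$1/q\le b_k(\cA_m,\rho_m)\le b_k(\cA_j,\rho_m)+12q^5k\,j^{-p}.$$
Letting $m\to\infty$ and then $j\to\infty$ yields $b_k(\cL,\rho)\ge1/q$. This proves (i).

For (ii), let $\cA$ be the set of lunes of size at most $n$ in which no pair has more than $R$ rungs. It is finite and $R$-closed. Define $x>\rho$ by $\lambda(\cA,x)=2^{1/R}$. Under the probability measure proportional to $W_x$ on $\cA^k$, the mean of $|Q|$ is at most $Mk$ with $M=12q^6$, by Lemma \ref{lem:contract} and \eqref{eq:fekete}. Jensen's inequality gives $b_k(\cA,\rho)\ge b_k(\cA,x)(\rho/x)^{Mk}$. Taking $k$-th roots, we get $1\ge2^{1/R}(\rho/x)^M$. The sum in (ii) is thus at most $b_1(\cA,x)(\rho/x)^n\le2q\cdot2^{-n/(MR)}$.
\end{proof}

From now on, $\av{\,\cdot\,}$ and $b_k$ refer to $\cA=\cL$ and $x=\rho$.

\subsection{Large degrees inside a lune}

Let $\Delta(L)$ be the largest degree of an inner vertex of $L$, with $\Delta=0$ for the bare lune. Note that $\Delta(L)\le3|L|$.

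\begin{lem}\label{lem:lower}
Let $\beta$, $D$ and $\rho>0$ be arbitrary. If $\lambda(\cL,\rho)=1$ and $\av{|L|}<\infty$, then $\av{\one_{\Delta\ge t}}\ge ct^{-\theta}$ for all integers $t\ge1$.
\end{lem}

\begin{proof}
Start with four bare lunes, with junctions $y,a,y'$. Each of the four faces at $a$ contains one pole. In each of them, insert three vertices $z_1,z_2,z_3$ in succession, each time in the triangle adjacent to the edge from $a$ to that pole. We obtain a lune with four slots $z_1z_2$. Two of them have poles $\{a,N\}$, and two have poles $\{a,S\}$.

Filling these slots with arbitrary chains gives a lune $L$, and $L$ determines the chains. Indeed, $y$ and $y'$ are the inner neighbors of the ends, and their neighborhoods identify $a$ and the four vertices $z_1$. The vertices $z_3$ are the third vertices of the faces on $aN$ and $aS$, and they identify the vertices $z_2$.

Use chains of length in $[t,2t]$ and size at most $Ct$. By \eqref{eq:fekete} and Markov's inequality, their total $W_\rho$-weight is at least $ct$ if $C$ is large. Apply \eqref{eq:exact} with $a$ listed last. Its degree is at least $t$, and both its degree and its conductance are of order $t$. The factors of the other skeleton vertices are of order $1$. The total weight obtained is at least $c\,t^4\,t^{-\beta-D/2}=ct^{-\theta}$.
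\end{proof}

\begin{prop}\label{prop:tail}
Under $(H)$, we have $\av{\one_{\Delta\ge t}}\asymp t^{-\theta}$ for $t\ge5$.
\end{prop}

\begin{proof}
Only the upper bound remains. Let $F(t)$ be the total weight of the lunes in which some inner vertex $a$ of the skeleton has degree $d\ge t$. Any other inner vertex of degree at least $5$ is an inner vertex of a child. Hence
$$\av{\one_{\Delta\ge t}}\le F(t)+\av{\Gamma\one_{\Delta\ge t}},$$
and Lemma \ref{lem:contract} gives $\av{\one_{\Delta\ge t}}\le2F(t)$.

We bound $F(t)$ by \eqref{eq:refined}, in which
$$d^{-\theta-4}(3d/k)^p\le C\max(t,k)^{-\theta-4}(|L|/k)^p.$$
Fix the skeleton, the vertex $a$ and the lengths $k_e$. Summing over the chains with \eqref{eq:rec} and \eqref{eq:fekete}, we get
$$\sum_{(Q_e)}|L|^p\prod_eW_\rho(Q_e)\le Cs\,4^{ps}q^s\,k^p\prod_{e\notin E_a}k_e^p .$$
Each length $k_e$ with $e\notin E_a$ now appears as $k_e^{-2}$, whose sum is less than $2$. The set $E_a$ has at most eight slots, and at most four of them have $k_e\ge2$, by Proposition \ref{prop:skeleton}(ii). For given $k$, there are thus at most $Ck^3$ choices for their lengths. Therefore
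$$F(t)\le C\sum_{s\ge1}s^{\beta+2}\zeta^s\sum_{k\ge1}k^3\max(t,k)^{-\theta-4}\le Ct^{-\theta},$$
as required.
\end{proof}

\subsection{Regeneration}

When $D=0$, the weight of a word is the product of the weights of its letters. For general $D$ we recover a product structure by adding random marks, as in \cite{Lal86,CFF02}.

Consider a word $L_0\cdots L_r$, and let $y_i$ be the junction between $L_{i-1}$ and $L_i$. Let $\kappa_i$ be the conductance in $L_0\cdots L_i$ between $y_i$ and the set of poles and unglued ends. By (E1),
$$W(L_0\cdots L_r)=\prod_{i=0}^rW(L_i)\prod_{i=1}^r\kappa_i^{-D/2}.$$
For $1\le j\le i$, let $\kappa_{i,j}$ be the same conductance computed in $L_{i-j}\cdots L_i$. Put $\kappa_{i,0}=4$, and $\kappa_{i,j}=\kappa_i$ for $j>i$. These numbers lie in $[2,4]$ and are non-increasing in $j$. A random walk at a junction steps to a pole with probability $1/2$. So (E2) gives $\kappa_{i,j}-\kappa_i\le4\cdot2^{-j}$. It follows that
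$$g_{i,j}=\kappa_{i,j}^{-D/2}\exp\big(-2|D|\,2^{-j}\big)$$
is non-decreasing in $j$, with limit $\kappa_i^{-D/2}$. The number $g=g_{i,0}$ is a constant. Given the word, attach independent \emph{marks} $J_1,\dots,J_r\ge0$ to the junctions, with
\begin{equation}\label{eq:marks}
\Prob(J_i\le j)=g_{i,j}\,\kappa_i^{D/2}\ge\exp\big(-3|D|\,2^{-j}\big),\qquad j\ge0.
\end{equation}
The \emph{mass} of a marked word is $W_\rho$ times the probability of its marks. With $g_{i,-1}=0$, it equals
\begin{equation}\label{eq:mass}
\prod_{i=0}^rW_\rho(L_i)\prod_{i=1}^r(g_{i,J_i}-g_{i,J_i-1}).
\end{equation}

Call $y_i$ a \emph{cut} if $J_l\le l-i$ for all $l\ge i$. The factor of a cut in \eqref{eq:mass} is $g$. The factors before it involve only letters before it, and the factors after it involve only letters after it. We claim that, uniformly over words with $r$ junctions,
\begin{equation}\label{eq:nocut}
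\Prob(\text{there is no cut})\le C\ee^{-cr}.
\end{equation}
Indeed, dominate the marks by an infinite i.i.d.\ sequence $(J_i^*)$ whose distribution function is the right side of \eqref{eq:marks}. Starting from $i=1$, look for the first $l\ge0$ with $J^*_{i+l}>l$. If there is one, start again from $i+l+1$. Each attempt is the last with probability $\ee^{-6|D|}$, and the length of a failed attempt has an exponential tail. The last starting point therefore has an exponential tail, and it is a cut if it is at most $r$.

A marked complete word with at least one cut splits at its cuts into an \emph{initial piece}, a sequence of \emph{blocks} and a \emph{final piece}. These are marked words without cuts. The initial piece contains the left cap and the final piece contains the right cap. Blocks and final pieces satisfy $J_l\le l$ for all $l$, in their own numbering. Conversely, any such pieces can be concatenated. We include an extra factor $g$ in the mass of each block and of the final piece. The mass of the word is then the product of the masses of its pieces.

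\begin{lem}\label{lem:blocks}
The masses of the blocks sum to $1$. A random block $B$ with this law satisfies
$$\E|B|^2<\infty,\qquad\E\,\ee^{h(B)}<\infty,\qquad\Prob(\Delta(B)\ge t)\asymp t^{-\theta}\quad(t\ge5),$$
where $h(B)$ and $\Delta(B)$ are the maxima over its letters. The initial and final pieces have finite positive total masses $m_-$ and $m_+$, and their sizes have finite second moments.
\end{lem}

\begin{proof}
Let $\Pi(y)$ be the generating function of the masses of blocks by length. The marked chains with $J_l\le l$ for all $l$ are exactly the sequences of blocks. By \eqref{eq:marks}, those of length $k$ have total mass of order $b_k\asymp1$. So $\sum_{j\ge1}\Pi(y)^j$ is finite for $y<1$ and tends to infinity as $y\uparrow1$. This forces $\Pi(1)=1$.

By \eqref{eq:nocut} and \eqref{eq:fekete}, for $f\ge0$,
$$\E\Big[\one_{B\text{ has length }k}\sum_{L\text{ letter of }B}f(L)\Big]\le Ck\ee^{-ck}\av f .$$
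Also, $B$ equals a given lune $L$ with probability $gW_\rho(L)$. The estimates on $B$ now follow from Propositions \ref{prop:rho}(i) and \ref{prop:tail}, using $|B|^2\le k\sum_L|L|^2$. The same argument applies to initial and final pieces, because the sum of $W_\rho(L)|L|^2$ over all caps is finite by Lemma \ref{lem:embed}(ii).
\end{proof}

\subsection{Description of the triangulation by independent pieces}

Let $B_-,B_+,B_1,B_2,\dots$ be independent, where the $B_i$ are random blocks and $B_\pm$ have the normalized laws of the initial and final pieces. Put $\mu=\E|B_1|$. Let $j_n$ be the largest $j$ such that $B_-B_1\cdots B_jB_+$ has size at most $n$, with $j_n=0$ if there is none. Let $\mathcal E_n$ be the event that the size of $B_-B_1\cdots B_{j_n}B_+$ is exactly $n$.

Since $\Prob(|B_1|=1)>0$, the renewal theorem states that the partial sums of the $|B_i|$ hit $n$ with probability tending to $1/\mu$. Together with the law of large numbers and Chebyshev's inequality, this gives
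\begin{equation}\label{eq:renewal}
\Prob(\mathcal E_n)\to\frac1\mu,\qquad\frac{j_n}n\to\frac1\mu\ \text{ a.s.},\qquad\Prob\Big(j_n<\frac n{2\mu}\Big)=O(1/n).
\end{equation}
Let $\tn^*$ be the triangulation $B_-B_1\cdots B_{j_n}B_+$ conditioned on $\mathcal E_n$, with the marks forgotten. By \eqref{eq:renewal}, events of high probability remain so under this conditioning.

\begin{prop}\label{prop:structure}
With high probability $N_n$ and $S_n$ are adjacent. The total variation distance between $\tn$, rerooted at $(N_n,S_n)$ when this edge exists, and $\tn^*$ tends to $0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:structure} and Theorem \ref{thm:Z}]
Put $R=\lceil n/\ln^2n\rceil$, and call a pair \emph{rich} if it has more than $R$ rungs. In this proof, $T\in\T_n$ has mass $w(T)\rho^n$. If the poles have $r\ge1$ rungs, then their degrees are at least $r$, and $r/2\le\cC(N,S)\le\deg N$. Whatever the sign of $D$, it follows that
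\begin{equation}\label{eq:Phi}
\Phi\le Cr^{-\alpha}.
\end{equation}
Since $w$ does not depend on the root, the total mass of the triangulations with an additional marked oriented edge of a given kind is $6n$ times the mass of those whose root edge is of that kind.

\emph{Step 1: no rich pair.} By Lemma \ref{lem:embed}(i) and Proposition \ref{prop:rho}(ii), the triangulations without a rich pair have mass at most $C\ee^{-c\ln^2n}=o(n^{1-\alpha})$.

\emph{Step 2: a non-adjacent rich pair.} A chain of length $n$ has at most one prefix of size $n$. Since $1/q\le b_k\le q$ for all $k$, \eqref{eq:quasi} shows that the chains of size $n$ have total $W_\rho$-weight at most $q^3$. A triangulation with a non-adjacent rich pair can be rerooted in at least $R$ ways as the closure of a chain of length more than $R$. By \eqref{eq:wW} and \eqref{eq:Phi}, these triangulations have mass at most $C(n/R)R^{-\alpha}=o(n^{1-\alpha})$.

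\emph{Step 3: the root edge joins a rich pair.} Let $\nu_n$ be the mass restricted to the triangulations with this property. They are complete words, to which we add marks. By \eqref{eq:nocut}, the marked words without cuts contribute $O(\ee^{-cR})$. Hence, uniformly in $\mathcal S\subset\T_n$,
\begin{equation}\label{eq:nu}
\nu_n(\mathcal S)=m_-m_+\,\E\big[\Phi\,\one_{\mathcal E_n}\one_{\{N,S\}\text{ rich}}\one_{\mathcal S}\big]+O(\ee^{-cR}),
\end{equation}
where the expectation concerns $B_-B_1\cdots B_{j_n}B_+$.

Let $X_i^N$ and $X_i^S$ be the degrees of the poles in $B_i$, minus one. They lie in $[1,|B_i|]$, and they have the same law by reflection. Put $\gamma=\E X_1^N/\mu>0$. Then $\deg N/n\to\gamma$ and $\deg S/n\to\gamma$ almost surely.

Next consider the conductance between the poles. Two concatenated chains differ from the same chains connected in parallel by a bounded number of edges. By (E2), this conductance is therefore additive under concatenation up to a bounded error. It is also at least half the number of junctions. Kingman's subadditive ergodic theorem shows that $\cC(N,S)/n$ converges almost surely to a constant $\sigma\in(0,\infty)$. Thus
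$$n^\alpha\Phi\longrightarrow\phi=(\gamma/4)^{-2\beta}\sigma^{-D/2}\qquad\text{a.s.}$$

On the event $j_n\ge n/(2\mu)$, the poles are rich for large $n$, and $n^\alpha\Phi$ is bounded by \eqref{eq:Phi}. The complementary event has probability $O(1/n)$, and $n^\alpha\Phi\le C(\ln n)^{2\alpha}$ whenever the poles are rich. So $n^\alpha\Phi\one_{\{N,S\}\text{ rich}}\to\phi$ in $L^1$. By \eqref{eq:nu},
$$\nu_n(\T_n)\sim m_-m_+\phi\,\mu^{-1}n^{-\alpha},$$
and $\nu_n/\nu_n(\T_n)$ is at total variation distance $o(1)$ from the law of $\tn^*$.

\emph{Step 4: conclusion.} Call a triangulation \emph{good} if it has an adjacent rich pair and all its other vertices have degree less than $R$. By Lemma \ref{lem:blocks}, all pieces of $\tn^*$ have size at most $n^{2/3}$ with high probability. Hence $\tn^*$ is good with high probability. A good triangulation has exactly two oriented edges joining a rich pair. So the good triangulations have mass $3n\,\nu_n(\text{good})$. The other triangulations with an adjacent rich pair have mass at most $6n\,\nu_n(\text{not good})=o(n^{1-\alpha})$. With Steps 1 and 2, this gives
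$$Z_n\rho^n\sim3m_-m_+\phi\,\mu^{-1}\,n^{1-\alpha},$$
which is Theorem \ref{thm:Z}. It also shows that $\tn$ is good with high probability. Given that it is good, its rerooted version has law proportional to $\nu_n$ restricted to the good triangulations. The proposition follows from Step 3.
\end{proof}

\subsection{Degrees and distances}

By Proposition \ref{prop:structure}, it suffices to prove Theorems \ref{thm:cond} and \ref{thm:dist} for $\tn^*$ and its poles.

\begin{proof}[Proof of Theorem \ref{thm:cond}]
The vectors $Y_i=(X_i^N-\gamma|B_i|,\ X_i^S-\gamma|B_i|)$ are i.i.d., centered and square integrable. The triple $(X_1^N,X_1^S,|B_1|)$ equals $(1,1,1)$ for the bare lune and $(4,3,4)$ for $L_*$. Both occur with positive probability. Hence $\gamma<1$, and the covariance matrix of $Y_1$ is non-degenerate. On $\mathcal E_n$,
$$(\deg N-\gamma n,\ \deg S-\gamma n)=\sum_{i\le j_n}Y_i+O(|B_-|+|B_+|).$$
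Let $l_n=\lfloor n/\mu-n^{2/3}\rfloor$. With high probability $0\le j_n-l_n\le2n^{2/3}$. By Kolmogorov's maximal inequality, replacing $j_n$ by $l_n$ changes the sum by $o(\sqrt n)$ in probability. By the renewal theorem, the conditional probability of $\mathcal E_n$ given $B_\pm,B_1,\dots,B_{l_n}$ tends to $1/\mu$ in probability. Conditioning on $\mathcal E_n$ therefore changes the law of these pieces by $o(1)$ in total variation. Now (i) follows from the central limit theorem.

Assertion (ii) holds because the poles are adjacent and have more than $j_n$ rungs. For (iii), the degrees in $B_\pm$ are tight and the junctions have degree $4$. It remains to consider $\max_{i\le j_n}\Delta(B_i)$. With high probability $n/(2\mu)\le j_n\le n$, and the $\Delta(B_i)$ are i.i.d.\ with tails of order $t^{-\theta}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Since $\E\,\ee^{h(B_1)}<\infty$, we have $\max_{i\le n}h(B_i)\le2\ln n$ with high probability. The poles are adjacent, so the diameter is at most $5\ln n$ with high probability. A vertex of a piece $B$ is within distance $|B|+1$ of the poles. By the law of large numbers for the $|B_i|^2$, the sum of all distances to the poles is at most $Cn$ with high probability. This bounds the average distance.

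For the lower bound, let $T^{(j)}$ consist of $j\ge2$ concentric triangles, with consecutive ones joined by a band of six faces as in an octahedron. Root it on the outermost triangle. The lune $L(T^{(j)})$ has size $3j+1$ and bounded degrees, and it contains a vertex at distance $j$ from its boundary. A block equals this lune with probability at least $\ee^{-C_1j}$, for some constant $C_1>0$. Take $j=\lfloor\ln n/(2C_1)\rfloor$. With high probability, at least $n^{1/3}$ of the first $n/(2\mu)$ blocks are of this form. Then $\tn^*$ contains $n^{1/3}$ vertices at mutual distances at least $c\ln n$.

Finally, suppose that $a_n^{-1}\cdot\tn$ converges along a subsequence to a compact space that is not almost surely a point. The upper bound on the diameter forces $a_n=O(\ln n)$ along this subsequence. The separated vertices just found then contradict tightness.
\end{proof}

\subsection{Absence of double condensation}\label{sec:no}

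\begin{proof}[Proof of Theorem \ref{thm:no}]
Here we assume only that $\theta\le1$.

\emph{Step 1: the growth rate.} The average degree is less than $6$, and $1\le\tau\le\prod_v\deg v$. So $|\ln w|\le Cn$ on $\T_n$, and $|\ln Z_n|\le Cn$. By \eqref{eq:wW}, the closure of a chain $Q$ of size $n$ has weight between $n^{-C}W(Q)$ and $n^CW(Q)$. Close up $\lfloor n/(m+3)\rfloor$ lunes of the form $L(T)$ with $T\in\T_m$, followed by at most $m+2$ bare lunes. This gives $\liminf Z_n^{1/n}\ge(cZ_m)^{1/(m+3)}$ for every $m$. Hence there is $\rho\in(0,\infty)$ with
$$Z_n=\rho^{-n}\ee^{o(n)}.$$
For $x<\rho$, taking closures shows that $\sum_{k\ge3}b_k(\cL,x)<\infty$. So $\lambda(\cL,x)<1$, and $b_k(\cL,x)\le q$ for all $k$. By monotone convergence, $\lambda(\cL,\rho)\le1$.

\emph{Step 2: pairs with many rungs.} Fix $\xi\in(0,1)$. We claim that the chains of size $n$ and length at least $\xi n$ have exponentially small total $W_\rho$-weight. If $\lambda(\cL,\rho)<1$, this follows from \eqref{eq:fekete}.

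Suppose that $\lambda(\cL,\rho)=1$. If $\av{|L|}$ were finite, Lemma \ref{lem:lower} would give $3\av{|L|}\ge\av\Delta\ge c\sum_tt^{-\theta}=\infty$. So $\av{|L|}=\infty$. Consider the probability measure proportional to $W_\rho$ on $\cL^k$. By \eqref{eq:quasi}, each letter equals $L$ with conditional probability at least $q^{-5}W_\rho(L)$, given the other letters. Thus $|Q|$ dominates a sum of $k$ i.i.d.\ nonnegative variables with infinite mean. By truncation and Hoeffding's inequality, the event $|Q|\le k/\xi$ has exponentially small probability. Since $b_k\le q$, summing over $k\ge\xi n$ proves the claim.

Now let $T\in\T_n$ contain a pair with at least $\xi n$ rungs. If the pair is adjacent, subdivide its edge and join the new vertex to the two opposite corners. This preserves the rungs of the pair. In either case we obtain, after rerooting, the closure of a chain of size $n$ or $n+1$ and length at least $\xi n$. The operation changes $w$ by a bounded factor, and each closure has at most polynomially many preimages. By the claim and Step 1, such triangulations have exponentially small probability.

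\emph{Step 3: common neighbors.} It remains to bound the probability of the set $\mathcal B$ of triangulations in which some pair $\{N,S\}$ has at least $\eta n$ common neighbors but fewer than $\xi n$ rungs, for one $\xi$ of our choice. At least $\eta n/2$ of these neighbors have degree at most $12/\eta$. Choose $j=\lceil\xi n\rceil$ of them. For each chosen vertex $y$, cut along the path $NyS$ and insert two bare lunes.

This produces $T'\in\T_{n+2j}$, in which $\{N,S\}$ has at most $4j$ rungs. Each insertion is undone by contracting two edges at vertices of bounded degree and deleting four parallel edges. So (E3) gives $w(T')\ge n^{-C}c^j\,w(T)$, where $c$ depends on $\eta$ but not on $\xi$. Up to rooting, $T$ and the chosen vertices are determined by $T'$, the pair $\{N,S\}$ and the set of the $j$ central rungs. Therefore
$$\binom{\lceil\eta n/2\rceil}{j}\,c^j\sum_{T\in\mathcal B}w(T)\le n^C\,2^{4j}\,Z_{n+2j}.$$
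By Step 1, $\Prob(\tn\in\mathcal B)\le\ee^{o(n)}(C\xi)^j$, with $C$ independent of $\xi$. It suffices to take $\xi$ small enough.
\end{proof}

\section{Extensions and comments}\label{sec:ext}

None of the statements suggested in this section is proved here.

\medskip
\textbf{The intermediate range.} We do not know whether there is a single transition between $\beta=5-D/2$ and $\beta=C_0(1+|D|)$. Theorem \ref{thm:no} does not exclude one vertex of macroscopic degree. For $D=0$, independent degrees with weights $k^{-\beta}$, $k\ge3$, conditioned to have average $6$, already condense at $\beta=3$, which is well inside the range of Theorem \ref{thm:no}. Is there a phase with exactly one singular vertex between the Brownian sphere and the pancake?

\medskip
\textbf{Large $D$ at fixed $\beta$.} The simulations discussed in \cite{BBPT97} indicate that crumpling can also be driven by $D$. Under $(H)$, the degree weights dominate the determinant in Lemma \ref{lem:weight}. To let $D\to\infty$ with $\beta$ fixed, one would need an analogue of Proposition \ref{prop:energy} for the number of spanning trees.

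\medskip
\textbf{Extremes.} By analogy with non-generic trees \cite{Kor15}, we expect $n^{-1/\theta}\Delta_n$ to have a Fr\'echet limit, and the diameter divided by $\ln n$ to converge to a constant. Proposition \ref{prop:structure} reduces both questions to tail asymptotics for a single block.

\end{document}
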